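# A COUNTING PROOF OF THE VERSHIK–OKOUNKOV THEOREM ON THE SYMMETRIC GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the branching graph of the symmetric groups is the Young graph and that the spectrum of the Gelfand–Tsetlin algebra is the set of content vectors. One explicit eigenvector for each Young diagram yields lower bounds for the dimensions of irreducible representations, and a single count shows that these bounds are exact. Bibliography: 10 titles.

## 0. Introduction

This note gives a new proof of the central result of Vershik and Okounkov [1, 2], namely Theorem 5.8 of [2]. That theorem determines the branching graph of the groups $S_n$, the joint spectrum of the Young–Jucys–Murphy (YJM) elements, and the distribution of this spectrum among the irreducible representations. We prove all of it as Theorem 4.2.

There are three established routes to the theorem.

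The classical route goes through Specht modules [3, 4]. One proves that they are irreducible and pairwise inequivalent, finds their standard bases, and filters their restrictions. The eigenvalues of the YJM-elements are then a further computation [5, 6].

The second route starts from Young's seminormal matrices; see [7] and the references there. One verifies the Coxeter relations for these matrices, computes the action of the YJM-elements, and then proves irreducibility and inequivalence.

The third route is that of [1, 2]; see also [8, Chap. 2]. A theorem on centralizers shows that the branching is simple and that the YJM-elements generate the Gelfand–Tsetlin algebra. An analysis of the degenerate affine Hecke algebra $H(2)$ and of the braid relation excludes all eigenvalues other than content vectors. A count of conjugacy classes completes the proof.

The proof below needs none of these steps. It rests on three facts, each proved in a few lines. Here $f_\lambda$ is the number of standard tableaux of shape $\lambda$.

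1. For every diagram $\lambda$, a product of Vandermonde determinants is a common eigenvector of the YJM-elements.
2. Two consecutive eigenvalues that do not differ by $\pm1$ can be interchanged without leaving the module.
3. $\sum_{|\lambda|=n} f_\lambda^2=n!$.

By the first two facts, all $f_\lambda$ content vectors of shape $\lambda$ occur in one irreducible module. The squares of the dimensions of the irreducible modules also add up to $n!$. So the third fact leaves no room for any other eigenvalue, for a multiplicity, for another irreducible module, or for two diagrams sharing a module. The branching rule is then read off from the eigenvalues.

The ingredients are known. Fact 1 goes back to Murphy [6], and our proof of it uses the simplest Garnir relation. Fact 2 is part of [2, Proposition 4.1]. Fact 3 is classical, and we recall the usual argument with up and down steps [9]. The other two combinatorial lemmas correspond to [2, Proposition 5.3 and Lemma 5.4].

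The closest earlier construction is that of Dunkl and Luque [10, Sec. 3.1], who use Lascoux's Yang–Baxter graphs. With the seminormal form already at hand, they generate its basis from the same polynomial by the same operators. Fact 3 has also been used to turn dimension bounds into equalities [4, Sec. 7.2], after irreducibility and inequivalence have been proved. Our contribution is to make the count first, when nothing is known about the irreducible modules, so that it replaces the rest of the theory. We have not found this argument in the literature. Unlike [1, 2], it takes Young diagrams as given rather than discovering them in the spectrum.

Section 1 fixes notation, and Sec. 2 contains the combinatorics. The representation-theoretic argument consists of the two lemmas of Sec. 3 and the count in Sec. 4. The only results assumed are complete reducibility, Schur's lemma, and the isomorphism (1.1), all of which hold for every finite group.

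## 1. Gelfand–Tsetlin algebra and Young–Jucys–Murphy elements

Let $S_0=S_1\subset S_2\subset\cdots$ be the standard chain, and let $S_n^\wedge$ be the set of isomorphism classes of irreducible complex $S_n$-modules. We have

$$
\mathbb C[S_n]\cong\bigoplus_{W\in S_n^\wedge}\operatorname{End}W,
\qquad\text{whence}\qquad
\sum_{W\in S_n^\wedge}(\dim W)^2=n!. \tag{1.1}
$$

In the *branching graph*, the number of edges from $U\in S_{n-1}^\wedge$ to $W\in S_n^\wedge$ is the multiplicity of $U$ in the restriction of $W$. If there are no multiple edges, successive restriction splits $W$ into lines indexed by the paths from level $0$ to $W$. A basis adapted to these lines is a *Gelfand–Tsetlin basis*.

The *Gelfand–Tsetlin algebra* $GZ(n)$ is generated by the centers $Z(k)$ of the algebras $\mathbb C[S_k]$, $k\le n$. The *YJM-elements* are

$$
X_k=(1\;k)+(2\;k)+\dots+(k-1\;\,k),\qquad 1\le k\le n,
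$$

with $X_1=0$. They lie in $GZ(n)$, because the sum of all transpositions of $S_k$ lies in $Z(k)$ and $X_k$ is the difference of two such sums.

Put $s_k=(k\;\,k+1)$. Conjugating the summands by $s_k$, we see that $s_k$ commutes with $X_l$ for $l\ne k,k+1$, and that $X_{k+1}=s_kX_ks_k+s_k$. Therefore

$$
X_ks_k=s_kX_{k+1}-1,\qquad X_{k+1}s_k=s_kX_k+1. \tag{1.2}
$$

A nonzero vector $v$ of an $S_n$-module has *weight* $\alpha=(a_1,\dots,a_n)$ if $X_kv=a_kv$ for all $k$. Vectors with pairwise distinct weights are linearly independent. Let $\operatorname{Spec}(n)$ be the set of weights that occur in irreducible $S_n$-modules. Write $\alpha\sim\beta$ if $\alpha$ and $\beta$ occur in the same irreducible module.

## 2. Young tableaux and content vectors

The box $(i,j)$ lies in row $i$, counted downward, and column $j$. Its *content* is $j-i$. In the *Young graph* there is an edge $\mu\nearrow\lambda$ if the diagram $\lambda$ is obtained from the diagram $\mu$ by adding a box. Such a box is called *addable* for $\mu$.

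A *tableau* of shape $\lambda$ is a path

$$
T=(\varnothing=\lambda_0\nearrow\lambda_1\nearrow\dots\nearrow\lambda_n=\lambda).
$$

Equivalently, it is a numbering of the boxes of $\lambda$ by $1,\dots,n$ that increases along rows and columns. Let $\operatorname{Tab}(\lambda)$ be the set of these tableaux, let $f_\lambda\ge1$ be their number, and let $\operatorname{Tab}(n)$ be the set of all tableaux with $n$ boxes. Let $c(T)$ be the vector whose $k$th entry is the content of the box numbered $k$. Let $T^-$ be $T$ with its last box removed. Removing that box gives $f_\lambda=\sum_{\mu\nearrow\lambda}f_\mu$ for $\lambda\neq\varnothing$.

**Lemma 2.1.** $\sum_{|\lambda|=n}f_\lambda^2=n!$.

*Proof.* Every diagram has one more addable box than removable boxes. Two distinct diagrams of the same size have a common upper neighbor (necessarily their union) if and only if they have a common lower neighbor (necessarily their intersection). Comparing the walks up and down from $\mu$ with the walks down and up, we get

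$$
\sum_{\lambda:\,\mu\nearrow\lambda}f_\lambda
=f_\mu+\sum_{\nu:\,\nu\nearrow\mu}\ \sum_{\mu':\,\nu\nearrow\mu'}f_{\mu'}.
$$

By induction on $|\mu|$, this equals $(|\mu|+1)f_\mu$: the inner sum is $|\mu|f_\nu$, and the $f_\nu$ add up to $f_\mu$. Hence

$$
\sum_{|\lambda|=n}f_\lambda^2
=\sum_{|\mu|=n-1}f_\mu\sum_{\lambda:\,\mu\nearrow\lambda}f_\lambda
=n\sum_{|\mu|=n-1}f_\mu^2,
$$

and the lemma follows by induction on $n$. $\square$

The next two lemmas translate the terms in which the theorem is stated in [2] into the language of tableaux.

**Definition.** The set $\operatorname{Cont}(n)$ of *content vectors* consists of the vectors $(a_1,\dots,a_n)\in\mathbb Z^n$ with the following properties:

1. $a_1=0$;
2. for each $q>1$, at least one of $a_q-1$, $a_q+1$ occurs among $a_1,\dots,a_{q-1}$;
3. if $a_p=a_q$ and $p<q$, then both $a_q-1$ and $a_q+1$ occur among $a_{p+1},\dots,a_{q-1}$.

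An interchange of $a_k$ and $a_{k+1}$ is *admissible* if $a_{k+1}-a_k\ne\pm1$. Write $\alpha\approx\beta$ if a sequence of admissible interchanges takes $\alpha$ to $\beta$.

**Lemma 2.2.** *The map $T\mapsto c(T)$ is a bijection from $\operatorname{Tab}(n)$ onto $\operatorname{Cont}(n)$.*

*Proof.* The case $n=1$ is clear. Let $T$ be a tableau of shape $\mu$ with $n-1\ge1$ boxes, and let $a\in\mathbb Z$. Let $b=(i,j)$ be the first box of the diagonal $j-i=a$ that is not in $\mu$. No other box of content $a$ can be addable. By induction, it suffices to prove that the vector $(c(T),a)$ satisfies (2) and (3) for $q=n$ if and only if $b$ is addable.

Suppose that $a$ does not occur in $c(T)$, so that (3) is vacuous. The contents of the boxes of $\mu$ form an interval of integers containing $0$. By symmetry we may take $a>0$, and then $b=(1,a+1)$. Condition (2) says that $a-1$ occurs, that is, $(1,a)\in\mu$. This means that $b$ is addable.

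Suppose that $a$ occurs in $c(T)$. Its last occurrence is at the position $p$ written in the box $(i-1,j-1)$. Condition (3) says that both $a+1$ and $a-1$ occur after position $p$, and it implies (2). Consider the diagonal of content $a+1$.

- Its boxes before $(i-1,j)$ lie weakly above and to the left of $(i-1,j-1)$, so their numbers are less than $p$.
- Its boxes after $(i-1,j)$ lie weakly below and to the right of $b$, so they are not in $\mu$.
- The box $(i-1,j)$, if it is in $\mu$, has a number greater than $p$.

Thus $a+1$ occurs after position $p$ if and only if $(i-1,j)\in\mu$. Symmetrically, $a-1$ does so if and only if $(i,j-1)\in\mu$. Together these two conditions say that $b$ is addable. $\square$

Order the boxes of $\lambda$ column by column from left to right, and from top to bottom within each column. Let $C_\lambda$ be the tableau that numbers the boxes in this order.

**Lemma 2.3.** *We have $c(T)\approx c(T')$ if and only if $T$ and $T'$ have the same shape.*

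*Proof.* If $k$ and $k+1$ are in the same row or column of $T$, their boxes are adjacent and their contents differ by $\pm1$. Otherwise one of the two boxes is strictly above and strictly to the right of the other, since no number lies between $k$ and $k+1$. In that case the contents differ by at least $2$, and exchanging $k$ and $k+1$ gives a tableau of the same shape. So admissible interchanges are exactly these exchanges, and they preserve the shape.

Conversely, let $T\in\operatorname{Tab}(\lambda)$ and $T\ne C_\lambda$. For some $k$, the box of $k+1$ precedes the box of $k$ in the column order. These boxes cannot share a row or a column, so the exchange is admissible. It lowers by one the number of pairs of entries that are out of column order. Repeating this step gives $c(T)\approx c(C_\lambda)$, and admissible interchanges are reversible. $\square$

## 3. Weight vectors

Let $S_n$ act on $\mathbb C[x_1,\dots,x_n]$ by permuting the variables. For a diagram $\lambda$ with $n$ boxes, let $K_l$ be the set of numbers in the $l$th column of $C_\lambda$, and put

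$$
\Delta_\lambda=\prod_l\ \prod_{p,q\in K_l,\ p<q}(x_p-x_q).
$$

This polynomial changes sign under a transposition within a column. Its degree in $x_p$ is $|K_l|-1$ for $p\in K_l$.

**Lemma 3.1.** *The polynomial $\Delta_\lambda$ has weight $c(C_\lambda)$.*

*Proof.* Let $k$ be in the box $(i,j)$. The numbers less than $k$ are the $i-1$ numbers above it, together with all numbers in the first $j-1$ columns. Each number above $k$ contributes $-\Delta_\lambda$ to $X_k\Delta_\lambda$. It therefore suffices to show that each earlier column $K=K_l$, $l<j$, contributes $\Delta_\lambda$:

$$
\sum_{p\in K}(p\;k)\,\Delta_\lambda=\Delta_\lambda. \tag{3.1}
$$

Let $A=\sum\operatorname{sgn}(g)\,g$, where $g$ runs over the permutations of $K\cup\{k\}$. The elements $1$ and $(p\;k)$, $p\in K$, represent the left cosets of the group of permutations of $K$. Hence

$$
A\Delta_\lambda=|K|!\,\Bigl(\Delta_\lambda-\sum_{p\in K}(p\;k)\,\Delta_\lambda\Bigr).
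$$

Now $|K_j|\le|K|$. So in any monomial of $\Delta_\lambda$, the $|K|+1$ variables indexed by $K\cup\{k\}$ have exponents in $\{0,\dots,|K|-1\}$. Two of these exponents coincide, and therefore $A$ kills the monomial. Thus $A\Delta_\lambda=0$, which proves (3.1). $\square$

**Lemma 3.2.** *If $\alpha$ is a weight of an $S_n$-module and $\alpha\approx\beta$, then $\beta$ is a weight of the same module.*

*Proof.* Let $v$ have weight $(a_1,\dots,a_n)$, and suppose that $r=a_{k+1}-a_k\ne\pm1$. Put $w=(rs_k-1)v$. Then $w\ne0$, because $(rs_k+1)w=(r^2-1)v$. We have $X_lw=a_lw$ for $l\ne k,k+1$, and (1.2) gives

$$
\begin{aligned}
X_kw&=r(a_{k+1}s_kv-v)-a_kv=a_{k+1}w,\\
X_{k+1}w&=r(a_ks_kv+v)-a_{k+1}v=a_kw.
\end{aligned}
$$

So $w$ has the weight of $v$ with $a_k$ and $a_{k+1}$ interchanged. $\square$

For example, $\Delta_{(2,1)}=x_1-x_2$ has weight $(0,-1,1)$, and $(2s_2-1)\Delta_{(2,1)}=x_1+x_2-2x_3$ has weight $(0,1,-1)$.

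## 4. Main theorems

**Theorem 4.1.** *The irreducible $S_n$-modules can be labeled bijectively by the diagrams $\lambda$ with $n$ boxes so that $V^\lambda$ has a basis $\{v_T\}_{T\in\operatorname{Tab}(\lambda)}$ in which $v_T$ has weight $c(T)$.*

*Proof.* Fix $\lambda$, and decompose the module of homogeneous polynomials of degree $\deg\Delta_\lambda$ into irreducible summands. Choose a summand in which $\Delta_\lambda$ has a nonzero component, and call it $V^\lambda$. The projection onto $V^\lambda$ commutes with $S_n$, so this component has weight $c(C_\lambda)$ by Lemma 3.1. By Lemmas 2.3 and 3.2, $V^\lambda$ contains a vector $v_T$ of weight $c(T)$ for every $T\in\operatorname{Tab}(\lambda)$.

For $W\in S_n^\wedge$, put

$$
d_W=\sum_{\lambda:\,V^\lambda\cong W}f_\lambda .
$$

Distinct tableaux have distinct content vectors by Lemma 2.2. So $W$ has at least $d_W$ distinct weights, and $\dim W\ge d_W$. By (1.1) and Lemma 2.1,

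$$
n!=\sum_W(\dim W)^2\ \ge\ \sum_W d_W^2\ \ge\ \sum_{|\lambda|=n} f_\lambda^2=n!. \tag{4.1}
$$

Both inequalities are therefore equalities.

The first equality gives $\dim W=d_W$ for all $W$. In particular, every $W$ is isomorphic to some $V^\lambda$. The second shows that no sum $d_W$ has more than one term, since all $f_\lambda$ are positive. Hence $\lambda\mapsto V^\lambda$ is a bijection onto $S_n^\wedge$ and $\dim V^\lambda=f_\lambda$. The $f_\lambda$ independent vectors $v_T$ thus form a basis of $V^\lambda$. $\square$

**Theorem 4.2.**

(a) *The branching graph of the symmetric groups is the Young graph: as an $S_{n-1}$-module,*
$$
V^\lambda\cong\bigoplus_{\mu\nearrow\lambda}V^\mu .
$$
*The vector $v_T$ is the Gelfand–Tsetlin vector of the path $T$.*

(b) *The algebra $GZ(n)$ is generated by $X_1,\dots,X_n$ and consists of all elements of $\mathbb C[S_n]$ that are diagonal in the bases $\{v_T\}$. Its spectrum is $\operatorname{Tab}(n)$, and the point $T$ has coordinates $c(T)$ with respect to these generators.*

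(c) *We have $\operatorname{Spec}(n)=\operatorname{Cont}(n)$, and the relations $\sim$ and $\approx$ on this set coincide.*

*Proof.* (a) The case $n=1$ is trivial. Let $n\ge2$, let $|\mu|=n-1$, and let $m$ be the multiplicity of $V^\mu$ in $V^\lambda$. Take $R\in\operatorname{Tab}(\mu)$, and let $E\subset V^\lambda$ be the subspace on which $X_1,\dots,X_{n-1}$ act with eigenvalues $c(R)$. We compute $E$ in two ways, using in both that a tableau is determined by its content vector.

By Theorem 4.1 for $S_{n-1}$, the space $E$ is spanned by the vectors $v_R$ in the $m$ copies of $V^\mu$. So $\dim E=m$.

By Theorem 4.1 for $S_n$, the space $E$ is spanned by the vectors $v_T$ with $T\in\operatorname{Tab}(\lambda)$ and $T^-=R$. There is one such $T$ if $\mu\nearrow\lambda$, and none otherwise.

This proves the branching rule. It also shows that $v_T$ is proportional to the vector $v_{T^-}$ of the summand $V^{\lambda_{n-1}}$. Iterating, we find that $v_T$ lies in each of the nested modules $V^{\lambda_0}\subset\dots\subset V^{\lambda_n}$ along the path $T$, as required.

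(b) Identify $\mathbb C[S_n]$ with $\bigoplus_\lambda\operatorname{End}V^\lambda$ by (1.1), and let $D$ be the subalgebra of diagonal elements. By (a), $v_T$ lies in an irreducible $S_k$-submodule for every $k\le n$. The center $Z(k)$ acts on that submodule by scalars, so $GZ(n)\subset D$.

The points $c(T)$ are distinct. Hence for each $T$ there is a polynomial equal to $1$ at $c(T)$ and to $0$ at all the other points. Its value at $X_1,\dots,X_n$ is the coordinate projection $P_T$ onto $\mathbb Cv_T$. These projections span $D$, so

$$
D\subset\mathbb C[X_1,\dots,X_n]\subset GZ(n)\subset D.
$$

Thus $GZ(n)=D$ is the algebra of functions on $\operatorname{Tab}(n)$, and $X_k$ is the $k$th coordinate of the function $T\mapsto c(T)$.

(c) By Theorem 4.1, the weights of $V^\lambda$ are exactly the vectors $c(T)$, $T\in\operatorname{Tab}(\lambda)$. Lemma 2.2 now gives $\operatorname{Spec}(n)=\operatorname{Cont}(n)$. Moreover, $c(T)\sim c(T')$ if and only if $T$ and $T'$ have the same shape. By Lemma 2.3, this is equivalent to $c(T)\approx c(T')$. $\square$

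## 5. Comments and corollaries

The opening theorems of the first and third routes described in the Introduction now follow from the main theorem. The first corollary also shows that our labeling of the irreducible modules is the usual one.

**Corollary 5.1.** *The Specht module $\mathbb C[S_n]\Delta_\lambda$ is irreducible and isomorphic to $V^\lambda$.*

*Proof.* Let $P=P_{C_\lambda}$. By Lemma 3.1 and the expression of $P$ as a polynomial in the $X_k$, we have $P\Delta_\lambda=\Delta_\lambda$. So the Specht module is a nonzero quotient of $\mathbb C[S_n]P$. The latter is isomorphic to $V^\lambda$, because $P$ is an idempotent of rank one in $\operatorname{End}V^\lambda$. $\square$

**Corollary 5.2** (Theorems 2.1 and 2.8 of [2]). *The centralizer of $\mathbb C[S_{n-1}]$ in $\mathbb C[S_n]$ is commutative and is generated by $Z(n-1)$ and $X_n$.*

*Proof.* By Theorem 4.2(a) and Schur's lemma, the centralizer is the algebra of functions on the set of edges $\mu\nearrow\lambda$ with $|\lambda|=n$. An edge corresponds to the summand $V^\mu\subset V^\lambda$. The centralizer contains $Z(n-1)$, whose values on an edge determine $\mu$. It also contains $X_n$, whose value is the content of the added box and thus determines $\lambda$ once $\mu$ is known. A unital algebra of functions that separates the points of a finite set contains all functions on that set. $\square$
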